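\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Wb}{W^*_{\mathrm{blk}}}
\newcommand{\Wl}{W^*_{\mathrm{loc}}}
\newcommand{\Wm}{W^*_{\mathrm{ML}}}

\begin{document}

\title{The Optimal Tradeoff between Generation Size and Throughput in Randomized Linear Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A file of $N$ packets is sent by random linear coding over $GF(q)$ within randomly scheduled, possibly overlapping generations of at most $g$ packets. Li, Soljanin, and Spasojevi\'c computed the expected number of coded packets needed when the generations are disjoint, and estimated it heuristically for one overlapping scheme. We determine its minimum over all schemes. For every $g$, the minimum is $(1+o(1))N\max\{1,\ln N/((1-1/q)g)\}$, and it is reached by decoding one generation at a time. If a generation may release packets before it is fully decoded, we find the minimum up to an additive $O(N^{1-c})$, and no decoder does better. If it may not, then for $\ln N\ll g\le N^{1/4-\varepsilon}$ the least possible overhead is asymptotic to $(N/g)\sum_{i\ge1}(q^i-1)^{-1}$, which is the overhead of disjoint generations with perfect feedback. We also find the overlap needed for a given overhead, and the optimal annex size of the random annex code, when $\ln N\ll g=N^{o(1)}$.
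\end{abstract}

\section{Introduction}

\subsection{Motivation: How Much Can Overlaps Gain?}

Coding within generations \cite{chou} keeps the linear systems at the receiver small, and scheduling the generations at random \cite{may} removes the need for feedback. The price is that some generations receive more coded packets than they need while others are still waiting. Shared packets allow the former to pass their surplus to the latter.

Li, Soljanin, and Spasojevi\'c \cite{lss} studied this tradeoff through coupon collection. For disjoint generations, they obtained the expected decoding latency (their Theorem~8) and a lower bound on the probability of decoding failure (their Theorem~9). They then introduced the random annex code, estimated its latency heuristically, and left its optimal overlap size open. These results concern particular families of generations. Our goal is to find the smallest latency that \emph{any} family of generations of size $g$ can achieve.

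\subsection{Related Work}

Disjoint generations approach capacity when $g/\ln N\to\infty$ \cite{may}. Overlaps were introduced in \cite{silva,hb1}. The analysis of small overlapping generations in \cite{hb2} assumes joint decoding and relies on a conjecture about banded matrices. The random annex code is studied by density evolution, and combined with a precode and a joint decoder, in \cite{lcb}.

The work closest to ours is that of Tang et al.\ \cite{ec} on expander chunked codes, in which generations are the vertices of a random regular graph and shared packets are its edges. They prove an achievable rate for recovering part of the file at fixed $g$, and their numerical results leave a gap of a few percent to the optimum. Our construction is a spatially coupled version of theirs. BATS codes \cite{bats} and Gamma codes \cite{gamma} form generations from coded packets, and so lie outside the model of \cite{lss}. For fountain codes without a precode, coding vectors of weight of order $\ln N$ are known to be necessary and sufficient \cite{lt,ad}. We need the exact constant, under a decoder that works within generations.

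Spatial coupling is due to \cite{fz}, and threshold saturation to \cite{kru}. It has been applied to generalized product codes \cite{jpn} and to rateless codes \cite{au,sks}. We use the potential argument of \cite{wave,yedla} and the area theorem of \cite{akt}. Density evolution is usually justified for fixed degrees and coupling width, whereas ours grow with $N$. We therefore replace it by a finite-length analysis, modeled on the treatment of the $k$-core by Janson and Luczak \cite{jl}.

\subsection{Organization and Main Contribution}

Section~\ref{sec:model} describes the model and three decoders, and Section~\ref{sec:rank} collects estimates on random matrices. Write $\kappa=1-1/q$, $H_N=\sum_{i\le N}1/i$, and $\beta=\sum_{i\ge1}(q^i-1)^{-1}$.

Section~\ref{sec:lower} proves two lower bounds that hold for every family of generations and every $N$. No decoder has expected latency below $NH_N/(\kappa g)$, and the decoder of \cite{lss} cannot outperform disjoint generations with perfect feedback.

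Section~\ref{sec:coupled} constructs codes that meet these bounds. Our main result, Theorem~\ref{thm:main}, shows that for every $g$ the optimal expected latency is
\[
(1+o(1))\,N\max\Bigl\{1,\frac{\ln N}{\kappa g}\Bigr\}.
\]
Thus capacity can be approached if and only if $g\ge(1-o(1))\ln N/\kappa$. The theorem also gives finer terms.

Section~\ref{sec:overlap} studies the overlap size. For $\ln N\ll g=N^{o(1)}$ and the decoder of \cite{lss}, the asymptotic overheads compare as follows:
\[
\text{disjoint: } N\sqrt{\frac{2\ln N}{g}},\qquad
\text{best random annex: } \frac N2\sqrt{\frac{2\ln N}{g}},\qquad
\text{optimal: } \frac{\beta N}{g}.
\]
The best annex size is asymptotic to $\sqrt{(g\ln N)/2}$, which answers the question of \cite{lss} in this range.

\section{Coding Over Generations: The Model}\label{sec:model}

\subsection{Forming Generations and Encoding}

A \emph{code} consists of subsets $G_1,\dots,G_n$ that cover a file of $N$ packets, with $|G_j|\le g$, and of scheduling probabilities $\rho_1,\dots,\rho_n$. Each coded packet is formed independently, by choosing $G_j$ with probability $\rho_j$ and combining its packets with independent uniform coefficients from $GF(q)$. The coefficient vectors received for $G_j$ are the rows of a matrix $A_j$. A packet is \emph{private} if it belongs to only one generation, and \emph{shared} otherwise.

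\subsection{Decoding}

The \emph{block decoder} is the decoder of \cite{lss}. It resolves all unknown packets of $G_j$ as soon as their columns in $A_j$ are linearly independent, and substitutes them into the other generations. The \emph{local decoder} resolves an unknown packet of $G_j$ as soon as its column is outside the span of the other unknown columns of $A_j$. Both solve only systems in at most $g$ unknowns. For both, a resolvable packet stays resolvable when rows are added or unknowns are removed, so the order of operations is immaterial. The \emph{ML decoder} succeeds when all the received vectors together have rank $N$. No decoder can succeed earlier.

\subsection{Decoding Latency}

The \emph{latency} $W$ is the number of coded packets received until the whole file is resolved, and $W-N$ is the \emph{overhead}. We consider a perfect link, since independent erasures only multiply the expected number of transmissions by a constant. Let $\Wb\ge\Wl\ge\Wm$ be the infima of $E[W]$ over all codes with the given $N$ and $g$, for the three decoders. The field is fixed, and implied constants may depend on $q$ and on any parameter declared fixed.

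Let the coded packets arrive as a Poisson process of rate one, and let $\widetilde W$ be the time of the $W$th arrival. Then $E[\widetilde W]=E[W]$, and at any given time the matrices $A_j$ are independent.

Our benchmark is the maximum $T$ of $N$ independent exponential variables of mean $N/(\kappa g)$. Define
\begin{equation}\label{eq:Lambda}
\Lambda=E[\max\{N,T\}]=N+\int_N^\infty\Bigl[1-\bigl(1-e^{-\kappa gt/N}\bigr)^N\Bigr]dt .
\end{equation}
The variable $T$ has mean $NH_N/(\kappa g)$ and standard deviation $O(N/g)$. This and a union bound give
\begin{equation}\label{eq:Lambda2}
\Lambda=\max\Bigl\{N,\frac{NH_N}{\kappa g}\Bigr\}+O\Bigl(\frac Ng\Bigr),
\qquad \Lambda-N\le\frac{N^2e^{-\kappa g}}{\kappa g}.
\end{equation}

\section{Collecting Coded Packets and Decoding}\label{sec:rank}

Let $M(g,g)$ be the number of coded packets needed to decode a generation of size $g$ on its own. By \cite[Eq.~(1)]{lss},
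\[
E[M(g,g)]=g+\beta_g,\qquad \beta_g=\sum_{i=1}^g\frac1{q^i-1}.
\]
Next, consider a uniform $X\times r$ matrix, where $X$ is Poisson with mean $\lambda$. Let $P_r(\lambda)$ be the probability that its columns are dependent. It increases with $r$ and decreases with $\lambda$.

\begin{claim}\label{cl:rank}
Given $X$, the columns are dependent with probability at most $q^{r-X}$, and the rows with probability at most $q^{X-r}$. Moreover,
\begin{align}
P_r(\lambda)&\le\min\{q^re^{-\kappa\lambda},\,2^re^{-\lambda/2}\},\label{eq:P1}\\
P_r(\lambda)&\le e^{-(\lambda-r)^2/(2\lambda)}\qquad(\lambda/2\le r\le\lambda),\label{eq:P2}\\
\textstyle\sum_{r=1}^gP_r(\lambda)&\le E[(g-X)^+]+\beta.\label{eq:P3}
\end{align}
\end{claim}

\begin{IEEEproof}
The first statement is a union bound over nonzero linear combinations. It gives
\[
P_r(\lambda)\le E[e^{\alpha(r-X)}]=\exp\bigl(\alpha r-\lambda(1-e^{-\alpha})\bigr)\qquad(0\le\alpha\le\ln q).
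\]
Take $\alpha=\ln q$ and $\alpha=\ln2$ for \eqref{eq:P1}. For \eqref{eq:P2}, take $\alpha=1-r/\lambda$ and use $1-e^{-\alpha}\ge\alpha-\alpha^2/2$.

For \eqref{eq:P3}, condition on $X$. The terms with $r>X$ contribute $(g-X)^+$. The term with $r=X-k$, $k\ge0$, is at most $1-\prod_{i>k}(1-q^{-i})=\lim_{g\to\infty}\Prob[M(g,g)>g+k]$. These limits sum to $\beta$ by monotone convergence.
\end{IEEEproof}

We will use the following consequence to pass from probabilities to expectations. Suppose that $\rho_j\ge1/n^*$ for all $j$, where $n^*=O(N/g)$. By \eqref{eq:P1}, either decoder has $\Prob[\widetilde W>n^*\lambda]\le n^*2^ge^{-\lambda/2}$. Therefore
\begin{equation}\label{eq:tail}
E[W]=\int_0^{t_1}\Prob[\widetilde W>t]\,dt+O(1),\qquad t_1=n^*(2g+4\ln N)=O(N\ln N).
\end{equation}

\section{Lower Bounds for Arbitrary Generations}\label{sec:lower}

\subsection{Comparison with the Coupon Collector}

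Overlaps create arbitrary correlations between the times at which different packets are first covered. However, full rank requires each packet to be covered by a coded packet \emph{of its own}, and this removes any benefit of correlation.

\begin{theorem}\label{thm:bk}
For every code and every decoder, $\Prob[\widetilde W\le t]\le(1-e^{-\kappa gt/N})^N$ for all $t\ge0$. Consequently,
\[
E[W]\ge\frac{NH_N}{\kappa g}\qquad\text{and}\qquad E[W]\ge\Lambda-\sqrt N .
\]
\end{theorem}

\begin{IEEEproof}
Regard coding vectors as elements of $GF(q)^N$. The events that the various vectors have been received by time $t$ are independent. Let $\mathcal A_i$ be the increasing event that some received vector is nonzero in coordinate $i$. Then $\Prob[\mathcal A_i]=1-e^{-t\pi_i}$, where $\pi_i=\kappa\sum_{j:\,i\in G_j}\rho_j$, and $\sum_i\pi_i\le\kappa g$.

If the rank is $N$, some $N\times N$ determinant has a nonzero term. Hence there are distinct received vectors $v_1,\dots,v_N$ with $v_i$ nonzero in coordinate $i$, so that $\mathcal A_1,\dots,\mathcal A_N$ occur disjointly. The van den Berg--Kesten inequality \cite{bk} states that, for a finite family of independent Bernoulli variables, increasing events occur disjointly with probability at most the product of their probabilities. Since $\ln(1-e^{-x})$ is concave and increasing,
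\[
\Prob[\widetilde W\le t]\le\prod_i(1-e^{-t\pi_i})\le(1-e^{-\kappa gt/N})^N=\Prob[T\le t].
\]
Thus $E[W]\ge E[T]$. Also, $\widetilde W$ is at least the $N$th arrival time, which has mean $N$ and variance $N$. Hence $\Lambda\le E[\max\{N,\widetilde W\}]\le E[W]+\sqrt N$.
\end{IEEEproof}

\subsection{Comparison with Perfect Feedback}

Suppose that $g$ divides $N$, the generations are disjoint, and each is acknowledged as soon as it is decoded. The expected latency is then $(N/g)E[M(g,g)]$. No system of overlaps allows the block decoder to do better.

\begin{theorem}\label{thm:feedback}
For every code, the block decoder has $E[W]\ge(N/g)E[M(g,g)]=N+\beta_gN/g$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:feedback}.
\end{IEEEproof}

\section{Coding Over Coupled Generations}\label{sec:coupled}

\subsection{Forming Coupled Generations}

The construction has integer parameters $s\in[1,g]$ and $w\ge3$, and a real parameter $\omega\ge1+4s/g$. Put $p=g-s$ and $h=p+s/2$. Let $m$ be the least multiple of $2w$ for which $N'=w^2mh$ is at least $N$.

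\begin{enumerate}
\item Arrange $w^2$ \emph{positions} on a cycle and place $m$ generations at each, so that $n=w^2m$. Every generation has $p$ private packets and $s$ \emph{sockets} for shared packets.
\item For every two positions at cyclic distance between $1$ and $w$, create a \emph{bundle} of $ms/(2w)$ shared packets, each with one end at either position.
\item At each position, independently, assign the $ms$ packet ends to the $ms$ sockets by a uniformly random bijection.
\item Call the generations at positions $1,\dots,w$ \emph{seeds}. Schedule a seed with probability $\omega/n^*$ and any other generation with probability $1/n^*$, where $n^*=n(1+(\omega-1)/w)$.
\end{enumerate}

The code has $N'$ packets, where $0\le N'-N\le2w^3g$, and each lies in at most two generations. Deleting the surplus packets cannot increase the latency, so we analyze the code on $N'$ packets. Probabilities and expectations include the choice of the bijections. A bound on $E[W]$ then holds for at least one fixed code.

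At time $n^*\lambda$, the number of rows of $A_j$ is Poisson with mean $\lambda$, or $\omega\lambda$ for a seed. Decoding begins at the seeds and travels around the cycle.

\subsection{Analyzing the Unresolved Packets}

Let $b=\beta$ for the block decoder and $b=0$ for the local decoder. A set of generations \emph{spans} a shared packet if it includes both generations of that packet. The next theorem shows that, once $\lambda$ slightly exceeds $h+b$, only a sparse set of packets can remain unresolved.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $K_0$ with the following property. Fix $a>0$ and let $D=\lceil2/a\rceil$. Suppose that $N$ is large, that
\begin{equation}\label{eq:H1}
w\ge sN^a,\qquad ms\ge w^5N^a,\qquad\lambda\ge h+b+s/w,
\end{equation}
and that
\begin{equation}\label{eq:H2}
s^2\ge K_0\,g\ln w\qquad\text{or}\qquad\lambda\ge2g+2\ln(100w).
\end{equation}
Run the decoder on the packets received by time $n^*\lambda$. With probability at least $1-1/N$, every nonempty set $S$ of generations, each of which contains an unresolved shared packet, spans fewer than $D|S|$ packets.
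\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:sparse}.
\end{IEEEproof}

\begin{corollary}\label{cor:fail}
Under the hypotheses of Theorem~\ref{thm:sparse},
\begin{equation}\label{eq:fail1}
\Prob[\widetilde W>n^*\lambda]\le1/N+n(s+1)^{2D}P_{p+2D}(\lambda).
\end{equation}
If, in addition, $p=0$, $g\le\ln^2N$, $w\le N^{0.1}$, and $\psi=e^{-\kappa\lambda}\le N^{-0.4}$, then
\begin{equation}\label{eq:fail2}
\Prob[\widetilde W>n^*\lambda]\le1-(1-\psi^2)^{N'}+O(N^{-0.1}).
\end{equation}
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{The Optimal Expected Latency}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold as $N\to\infty$, for fixed $\varepsilon>0$ and uniformly in $1\le g\le N$.
\begin{enumerate}
\item[(a)] $\Lambda-\sqrt N\le\Wm\le\Wl\le\Lambda+O(N^{1-c})$.
\item[(b)] $\Wb=\Lambda+O(N/g+N^{1-c})$. In particular, all three optimal latencies equal $(1+o(1))N\max\{1,\ln N/(\kappa g)\}$.
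\item[(c)] If $\kappa g\le(1-\varepsilon)\ln N$, all three equal $NH_N/(\kappa g)+O(N^{1-c})$.
\item[(d)] If $(1+\varepsilon)\ln N/\kappa\le g\le N^{1/4-\varepsilon}$, then
\[
(\beta-o(1))\frac Ng\le\Wb-N\le(2\beta+o(1))\frac Ng .
\]
If also $g/\ln N\to\infty$, then $\Wb=N+(\beta+o(1))N/g$.
\end{enumerate}
The upper bounds are attained by codes in which every packet belongs to at most two generations.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

In case (c), we also obtain the optimal probability of decoding failure.

\begin{corollary}\label{cor:gumbel}
Let $\kappa g\le(1-\varepsilon)\ln N$, fix a real $y$, and let $t=N(\ln N+y)/(\kappa g)$. Every code and decoder has $\Prob[W>t]\ge1-\exp(-e^{-y})-o(1)$. Coupled generations attain equality under the block decoder.
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
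Our $c$ is small, and we do not claim that the error term $N^{1-c}$ is optimal. For the block decoder, we determine the overhead only up to a factor of two when $g$ is a constant multiple of $\ln N$ above the threshold, and we do not determine its order for $g$ beyond $N^{1/4-\varepsilon}$.
\end{remark}

\section{Effects of the Overlap Size}\label{sec:overlap}

In this section, $g/\ln N\to\infty$ and $g=N^{o(1)}$. We put
\[
\Delta=\sqrt{2g\ln N},
\]
so that $\ln N\ll\Delta\ll g$. Each of $n$ generations is scheduled with probability $1/n$. We allow a generation to be counted several times among the $n$, with its probability multiplied accordingly. As in \cite{lss}, the \emph{overlap} is $l=g-N/n$.

\subsection{The Best Code for a Given Overlap}

\begin{theorem}\label{thm:overlap}
Every code with overlap $l$ has, under any decoder,
\[
E[W]\ge N+n\bigl((\Delta-l)^+-o(\Delta)\bigr).
\]
For every fixed $x>0$, there are codes with $l=(x+o(1))\Delta$ that attain equality under the block decoder.
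\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:overlap}.
\end{IEEEproof}

\subsection{The Random Annex Code}

The random annex code \cite{lss} partitions the file into $n$ base generations of size $h=N/n$. Independently for each of them, it adds an annex of $l=g-h$ distinct packets drawn uniformly from the rest of the file.

\begin{theorem}\label{thm:annex}
Under the block decoder, the random annex code has
\[
E[W]\ge N+n\bigl(\max\{l,\Delta-l\}-o(\Delta)\bigr),
\]
with equality when $l=O(\Delta)$. Hence the optimal annex size is $(1+o(1))\Delta/2$, and it asymptotically halves the overhead of disjoint generations ($l=0$).
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:overlap}.
\end{IEEEproof}

The overhead first falls linearly in $l$ and then rises, which agrees qualitatively with the simulations in \cite{lss}. It rises because decoding cannot start until many generations are decodable on their own. Coupling removes this obstacle, so the linear decrease continues up to $l=\Delta$.

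\appendices

\section{Proof of Theorem~\ref{thm:feedback}}\label{app:feedback}

Assume that $E[W]<\infty$. We run the block decoder in elementary steps. Generation $j$ keeps a list of $u_j$ packets, initially all of $G_j$. Let $d_j$ be the dimension of the kernel of $A_j$ restricted to the listed columns. When $d_j$ reaches zero, the generation is \emph{finished}. Its state $(u_j,0)$ is frozen, its listed packets are resolved, and they are deleted, one entry at a time, from the lists of the unfinished generations. A step is one such deletion or, when none is pending, the arrival of a coded packet.

The run is determined by the schedule and the successive values of the $d_j$, which we call the history. In an unfinished generation, every submatrix examined so far includes all the currently listed columns. The history is therefore unchanged when those columns are multiplied on the right by an invertible matrix. Hence, given the history, the kernel is a uniformly random $d_j$-dimensional subspace of $GF(q)^{u_j}$ (compare \cite[Lemma~1]{ec}).

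Define
\[
V(u,d)=\sum_{i=d+1}^u\frac1{1-q^{-i}},
\]
and consider a generation in state $(u,d)$ with $d\ge1$. A new row lowers $d$ with probability $1-q^{-d}$, so it raises $V$ by one in expectation.

When a column is deleted, the kernel lies in the corresponding coordinate hyperplane with probability $(q^{u-d}-1)/(q^u-1)$, and the new state is then $(u-1,d)$. With the complementary probability $(1-q^{-d})/(1-q^{-u})$, the new state is $(u-1,d-1)$. The expected change in $V$ is
\[
-\frac1{1-q^{-u}}+\frac{1-q^{-d}}{1-q^{-u}}\cdot\frac1{1-q^{-d}}=0 .
\]

Thus $\sum_jV(u_j,d_j)$ minus the number of arrivals is a supermartingale that starts at zero and has bounded increments. The file is resolved within $W+ng$ steps, so optional stopping gives $E[W]\ge E[\sum_jV(u_j,d_j)]$ at that moment. Every packet is then on the list of a finished generation. Since $\beta_u/u$ decreases with $u$, we have $V(u,0)=u+\beta_u\ge u(1+\beta_g/g)$. The sum is therefore at least $N(1+\beta_g/g)$.

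\section{Proof of Theorem~\ref{thm:sparse}}\label{app:sparse}

Let $\theta=1/(100w)$ and $\delta=\theta^2/4$. By \eqref{eq:H1}, $m\ge w^4N^a$. The minimality of $m$ then gives $N'\le2N$, $w\le N$, and $n\le4N/g$. We index the columns of each $A_j$ by its private packets and its sockets, so that the matrices are independent of the bijections.

\subsection*{Step 1: A single generation}

Consider a generation that is not a seed. Let $f(k)$ be the probability that the decoder cannot resolve a given socket, when the unknown columns are that socket, $k$ other sockets, and the $p$ private columns. Define
\[
\varphi(u)=E[f(B)],\quad B\sim\mathrm{Binom}(s-1,u),\qquad\Phi(x)=\int_0^x\varphi(u)\,du,
\]
and set $\varphi(u)=\varphi(1)$ for $u>1$. The function $\varphi$ is continuous and nondecreasing. We claim that
\begin{equation}\label{eq:shape}
\varphi(0.45)\le\theta,\qquad\Phi(x)\le\frac{x^2}2-\frac1{2w}\quad(0.4\le x\le1),\qquad P_g(\omega\lambda)\le\theta .
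\end{equation}

Under the second alternative in \eqref{eq:H2}, \eqref{eq:P1} gives $\varphi\le P_g(\lambda)\le\theta$, and \eqref{eq:shape} follows.

Assume the first alternative. By monotonicity, we may take $\lambda=h+b+s/w$. Then $s$ is large, $h\le\lambda\le h+3\le g$, and $g\le s^2\le w^2$. Let $X$ be the number of rows. If the $p+k$ other unknown columns have rank $X$, they span the given column. Claim~\ref{cl:rank} therefore shows that, given $X$, the socket is unresolved with probability between $1-2^{X-p-k}$ and $2^{p+k+1-X}$.

The mean of $p+B-X$ is $s(u-1/2)+O(1)$. By Chernoff bounds, each of $B$ and $X$ is within $s/100$ of its mean, except with probability $e^{-\Omega(s^2/g)}$. It follows that $\varphi(0.45)$ and $1-\varphi(0.55)$ are at most $e^{-\Omega(s^2/g)}$. Similarly,
\[
\tau:=E\bigl[X\min\{1,2^{X-g}\}\bigr]\le\lambda\,\Prob[X+1>g-s/5]+\lambda2^{-s/5}\le w^2e^{-\Omega(s^2/g)}.
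\]
Since $\omega\lambda\ge h+2s\ge g+s$, \eqref{eq:P2} gives $P_g(\omega\lambda)\le e^{-s^2/(4g)}$. For a large enough absolute constant $K_0$, all four quantities are at most $\theta$.

Integrating the binomial probabilities gives $s\Phi(1)=\sum_{k=0}^{s-1}f(k)$. For the block decoder, $f(k)=P_{p+k+1}(\lambda)$. By \eqref{eq:P3} and $E[(X-g)^+]\le\tau$, the sum is at most $g-\lambda+\beta+\tau$. For the local decoder, $1-f(k)$ is the expected increase in rank on adding column $p+k+1$. The sum is then at most $g-E[\mathrm{rank}\,A_j]$, which is at most $g-\lambda+\tau$ by Claim~\ref{cl:rank}. In both cases, $g=h+s/2$ yields
\[
\Phi(1)\le\tfrac12-\tfrac1w+\theta .
\]
For $x\ge0.55$, we deduce that
\[
\Phi(x)\le\Phi(1)-(1-x)(1-\theta)\le x-\tfrac12-\tfrac1w+2\theta\le\tfrac{x^2}2-\tfrac1{2w}.
\]
For $0.45\le x\le0.55$, we have $\Phi(x)\le0.1+\theta$ and $x^2/2>0.101$. For $0.4\le x\le0.45$, we have $\Phi(x)\le\theta$. As $w$ is large, this proves \eqref{eq:shape}.

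\subsection*{Step 2: Revealing the code while decoding}

Initially, all sockets and shared packets are \emph{alive}. An alive socket is \emph{ready} if its generation can resolve it when the unknown columns are the private ones and those of the alive sockets. Give each socket, and each end of each shared packet, an independent uniform label in $[0,1]$. Position $i$ has two clocks $x_i$ and $y_i$, initially equal to one.

As long as some position $i$ with $x_i>2\theta$ has a ready socket, choose such a socket by a fixed rule and do the following.
\begin{enumerate}
\item Among the alive packets with an end at $i$, take the one with the largest label at that end. Assign it to the ready socket, and set $x_i$ to this label.
\item Let $i'$ be the position of its other end. Assign that end to the alive socket at $i'$ with the largest label, and set $y_{i'}$ to this label.
\item Kill the packet and both sockets.
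\end{enumerate}

Given the matrices and the past, the labels of the alive packet ends at $i$ are independent and uniform on $[0,x_i]$. Those of the alive sockets are independent and uniform on $[0,y_i]$. Thus every assignment is uniform among the remaining possibilities, and completing the bijections uniformly at the end produces our random code. By induction, the decoder resolves every killed packet.

Let $R_i$ be the number of alive sockets at $i$, which is also the number of alive packet ends at $i$. Put
\[
u_i=\frac1{2w}\sum_{0<|j|\le w}x_{i+j}.
\]
Let $Z_i(y)$ count the sockets at $i$ with label below $y$ that cannot be resolved when the unknown sockets are exactly those with label below $y$. Let $\varphi_i$ be the function of Step~1 for position $i$, so that $\varphi_i=\varphi$ away from the seeds and $\varphi_i\le\theta$ at the seeds.

Except with probability $\exp(-\Omega(N^a))$, the following hold for all $i$, all $y\in[0,1]$, and throughout the process:
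\begin{equation}\label{eq:three}
\Bigl|\frac{R_i}{ms}-x_iu_i\Bigr|\le\delta,\qquad
\Bigl|\frac{R_i}{ms}-x_iy_i\Bigr|\le\delta,\qquad
\frac{Z_i(y)}{ms}\le y\varphi_i(y)+\delta .
\end{equation}

For the first estimate, note that a packet is alive exactly when its labels are below the $x$-clocks at both ends. Apply Hoeffding's inequality to the $ms/(2w)$ label pairs of a bundle, on a grid of mesh $\delta/4$, and use monotonicity between grid points. This shows that the fraction of pairs in $[0,x)\times[0,x')$ is within $\delta$ of $xx'$ for all $x,x'$. Now average over the $2w$ bundles at $i$.

For the second, observe that whenever $R_i$ falls from $r$ to $r-1$, exactly one of $x_i,y_i$ is multiplied by a factor. Given the past, this factor is distributed as the maximum of $r$ uniform variables. The successive values of $x_iy_i$ can therefore be coupled with the decreasing order statistics of $ms$ uniform variables, whichever clock moves at each step. Each order statistic is within $\delta$ of the corresponding $R_i/(ms)$, again by Hoeffding's inequality.

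For the third, $Z_i(y)$ is nondecreasing in $y$ and is a sum of $m$ independent variables in $[0,s]$. Its mean is $ms\,y\varphi_i(y)$, and $y\varphi_i(y)$ is $s$-Lipschitz. Apply Hoeffding's inequality on a grid of mesh $\delta/(2s)$.

In all three cases, the exponent is $\Omega(\delta^2\min\{m,ms/w\})=\Omega(N^a)$, and the number of events is polynomial in $N$.

Assume \eqref{eq:three}. We show by induction that all $x_i\ge\theta$ throughout. A step that moves $x_i$ starts from $x_i>2\theta$, lowers $R_i$ by one, and leaves $u_i\ge\theta$ unchanged. By the first estimate, it lowers $x_i$ by at most $(2\delta+1/(ms))/\theta\le\theta$, as required. The first two estimates now give $|y_i-u_i|\le2\delta/\theta=\theta/2$, and so $y_i\ge\theta/2$.

When the process stops, a position with $x_i>2\theta$ has no ready socket. Its alive sockets all have labels below $y_i$, and enlarging the set of unknowns cannot make them resolvable. Hence $R_i\le Z_i(y_i)$. The last two estimates in \eqref{eq:three} yield
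\[
x_i\le\varphi_i(y_i)+2\delta/y_i\le\varphi_i(y_i)+\theta .
\]
Consequently, $x_i\le2\theta$ at the seeds, and at every other position
\begin{equation}\label{eq:F}
x_i\le F(u_i),\qquad F(u)=\min\bigl\{1,\max\{2\theta,\varphi(u+\theta)+\theta\}\bigr\}.
\end{equation}

\subsection*{Step 3: Decoding passes around the cycle}

We show that $x_i\le2\theta$ for all $i$, by the potential argument of \cite{wave,yedla}. For a sequence $z$ on $\mathbb Z$, write $\bar z_i=\frac1{2w}\sum_{0<|j|\le w}z_{i+j}$. Start with $z_i=2\theta$ for $i\le w$ and $z_i=1$ for $i>w$. Repeatedly replace $z_i$ by $F(\bar z_i)$, simultaneously for all $i>w$.

The iterates decrease, and each is nondecreasing in $i$. Extend $x$ periodically. By \eqref{eq:F} and induction, each iterate dominates $x$ on $1\le i\le w^2+w$, since the first and last $w$ of these indices are seeds. Let $z$ now denote the limit, and let $\zeta=\lim_{i\to\infty}z_i$. Then $z_i\le F(\bar z_i)$ for all $i$, and $\zeta=F(\zeta)$. If $\zeta\le0.4$, then $\zeta=2\theta$ by \eqref{eq:shape}, and we are done.

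Suppose that $\zeta>0.4$. The averaging is symmetric, so
\[
\sum_i(z_i+z_{i+1})(\bar z_{i+1}-\bar z_i)=\sum_i(\bar z_i+\bar z_{i+1})(z_{i+1}-z_i).
\]
The two sides add up to the telescoping sum $2\sum_i(z_{i+1}\bar z_{i+1}-z_i\bar z_i)$. Hence each equals $\zeta^2-4\theta^2$. Since $0\le\bar z_{i+1}-\bar z_i\le1/(2w)$ and $F$ is nondecreasing with values in $[0,1]$,
\begin{align*}
\frac{\zeta^2}2-2\theta^2&\le\sum_i\frac{F(\bar z_i)+F(\bar z_{i+1})}2\,(\bar z_{i+1}-\bar z_i)\\
&\le\int_0^\zeta F(u)\,du+\frac1{4w}\le\Phi(\zeta)+3\theta+\frac1{4w}.
\end{align*}
This contradicts \eqref{eq:shape}. Thus all $x_i\le2\theta$, and \eqref{eq:three} gives $R_i\le5\theta^2ms$. In particular, at most $5\theta^2ms$ generations at each position contain an unresolved shared packet.

\subsection*{Step 4: Thin sets span few packets}

Fix a set $S$ of $k$ generations, with $k_i\le5\theta^2ms$ of them at position $i$. A packet joining positions $i$ and $i'$ is spanned with probability $k_ik_{i'}/m^2$. The sum of these probabilities is
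\[
\nu\le\tfrac52s^2\theta^2k\le N^{-2a}k/e .
\]
Sockets are assigned without replacement, so the probability that several given packets are all spanned is at most the product of their probabilities. Hence $S$ spans at least $Dk$ packets with probability at most $\nu^{Dk}/(Dk)!\le N^{-4k}$. There are at most $(4N)^k$ sets of size $k$, so the total over all such $S$ is $O(N^{-3})$. Together with Step~3, this proves the theorem.

\section{Proofs of the Results on Optimal Latency}\label{app:main}

\subsection*{Proof of Corollary~\ref{cor:fail}}

Assume the conclusion of Theorem~\ref{thm:sparse}, and suppose that decoding fails. In every generation with an unresolved packet, the unresolved columns are dependent.

Let $S$ consist of all generations with an unresolved shared packet. If $S$ is nonempty, one of its members has fewer than $2D$ such packets. If $S$ is empty, some generation has dependent private columns. In either case, some generation has a dependent family formed by its private columns and fewer than $2D$ sockets. A union bound gives \eqref{eq:fail1}.

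For \eqref{eq:fail2}, view the unresolved packets as edges between generations, and let $S$ be the vertex set of a component, with $|S|=k\ge2$. In every generation of $S$, the columns of the packets spanned by $S$ are dependent. There are fewer than $2Dk$ such columns in total. Given the code, \eqref{eq:P1} bounds the probability of this event by $(q^{2D}\psi)^k$.

A connected set of size $k$ is traced by a walk of length less than $2k$, so there are at most $ng^{2k}$ of them. Sets with $k\ge3$ therefore contribute $O(ng^6\psi^3)=O(N^{-0.1})$. The expected number of pairs of generations with two or more common packets is at most $w^3(ms/2w)^2m^{-2}\le wg^2$. Such pairs contribute $O(wg^2\psi^2)=O(N^{-0.1})$.

In the remaining case, $S$ spans a single packet, whose column is zero in both of its generations. The events $\mathcal A_i$ from the proof of Theorem~\ref{thm:bk} each have probability at least $1-\psi^2$. Increasing events are positively correlated under a product measure \cite{harris}, so they all occur with probability at least $(1-\psi^2)^{N'}$. This proves \eqref{eq:fail2}.

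\subsection*{Proof of Theorem~\ref{thm:main}}

The lower bounds follow from Theorems~\ref{thm:bk} and~\ref{thm:feedback}. For the upper bounds, we use two choices of parameters.

\emph{First choice: $g\le\ln^2N$.} Take $s=g$, $\omega=5$, $w=\lceil N^{2c}\rceil$, and $a=c$, where $c$ is a small absolute constant. Consider any
\[
\lambda\ge\lambda_0=\max\{g/2+b+g/w,\ 0.4\ln N/\kappa\}.
\]
Since $ms\ge N/w^2$, condition \eqref{eq:H1} holds. If $g\ge K_0\ln w$, the first alternative in \eqref{eq:H2} holds. Otherwise, $2g+2\ln(100w)\le(2K_0+3)\ln w\le0.4\ln N$ for small $c$, and the second holds. Thus \eqref{eq:fail2} gives
\begin{equation}\label{eq:dom}
\Prob[\widetilde W>t]\le\Prob[T'>t]+O(N^{-0.1})\qquad(t\ge n^*\lambda_0),
\end{equation}
where $T'$ is the maximum of $N'$ independent exponential variables of mean $n^*/(2\kappa)=N'(1+4/w)/(\kappa g)$. By \eqref{eq:tail},
\[
E[W]\le E[\max\{n^*\lambda_0,T'\}]+O(N^{0.9}\ln N).
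\]
We have $\Prob[T'\le0.4\,n^*\ln N/\kappa]\le\exp(-N^{0.2})$, so the second entry of $\lambda_0$ has a negligible effect. As $N'=N+O(N/w)$, the first entry times $n^*$ is $N+2bN/g+O(N/w)$. Finally, we can couple $T'\ge T$, and $E[T'-T]=O(N\ln N/w)$. Hence
\begin{equation}\label{eq:first}
E[W]\le E[\max\{N+2bN/g,\,T\}]+O(N^{1-c}).
\end{equation}

\emph{Second choice: $g/\ln N\to\infty$ and $g\le N^{1/4-\varepsilon}$, with the block decoder.} Take $a=\varepsilon/3$ and
\[
s=\lceil K\sqrt{g\ln N}\rceil,\qquad w=\lceil sN^a\rceil,\qquad\omega=1+4s/g,\qquad\lambda=h+\beta+s/w,
\]
where $K^2=\max\{K_0,18(2D+3)\}$. Then $s=o(g)$, and the first alternative in \eqref{eq:H2} holds. Also $m\ge N/(w^2g)$, and
\[
w^7gN^a/s=O(g^4N^{8a}\ln^3N)=o(N),
\]
so \eqref{eq:H1} holds.

Since $\lambda-p-2D\ge s/3$ and $\lambda\le g$, \eqref{eq:P2} gives $P_{p+2D}(\lambda)\le N^{-2D-3}$. By \eqref{eq:fail1}, decoding fails at time $n^*\lambda$ with probability at most $2/N$. Now $n=(1+o(1))N/g$ and $N'-N\le2w^3g=o(N/g)$. Using \eqref{eq:tail}, we obtain
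\begin{equation}\label{eq:second}
E[W]\le n^*\lambda+O(\ln N)=N'+\beta n+O(ns/w)+O(\ln N)=N+(\beta+o(1))N/g .
\end{equation}

\emph{Conclusion.} Part (a) is \eqref{eq:first} with $b=0$ when $g\le\ln^2N$. For larger $g$, use generations of size $\lfloor\ln^2N\rfloor$, for which the benchmark is $N+o(1)$ by \eqref{eq:Lambda2}.

Part (b) follows from \eqref{eq:first} for $g\le\ln^2N$, and otherwise from \eqref{eq:second} with generations of size $\min\{g,\lfloor N^{1/5}\rfloor\}$. Its last sentence follows from \eqref{eq:Lambda2}.

In (c), $N+2\beta N/g\le(1-\varepsilon/2)N\ln N/(\kappa g)$. The variable $T$ falls below this value with probability at most $\exp(-N^{\varepsilon/2})$. Hence the right side of \eqref{eq:first} is $E[T]+O(N^{1-c})$.

In (d), \eqref{eq:Lambda2} gives $E[(T-N)^+]=o(N/g)$. So \eqref{eq:first} bounds the overhead by $(2\beta+o(1))N/g$ when $g\le\ln^2N$, and \eqref{eq:second} gives the remaining assertions.

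\subsection*{Proof of Corollary~\ref{cor:gumbel}}

With the first choice of parameters, $t\ge n^*\lambda_0$ for large $N$. Both $\Prob[T\le t]$ and $\Prob[T'\le t]$ tend to $\exp(-e^{-y})$. Theorem~\ref{thm:bk} and \eqref{eq:dom} then prove the statement for $\widetilde W$. The number of arrivals by time $t$ differs from $t$ by $O(\sqrt{N\ln N})=o(N/g)$ in probability, and the limit is continuous in $y$. The statement therefore holds for $W$ as well.

\section{Proofs of the Results on the Overlap Size}\label{app:overlap}

Throughout, $\varepsilon>0$ is small and fixed, and is sent to zero at the end. Note that $n=N^{1-o(1)}$. By \eqref{eq:tail}, when $l=O(\Delta)$, a failure probability $N^{-\Omega(1)}$ at time $t$ implies $E[W]\le t+o(n\Delta)$.

\subsection*{Proof of Theorem~\ref{thm:overlap}}

For the lower bound, we may assume that $l\le\Delta$, since $W\ge N$. Count generations with multiplicity, also in the definition of private packets. There are at least $2N-ng=n(g-2l)$ private packets, and no generation has more than $g$. By Markov's inequality, at least $n/(2l+1)=N^{1-o(1)}$ generations have $r=g-2l-1$ or more private packets. Each of them must receive at least $r$ coded packets.

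Let $\lambda=r+(1-\varepsilon)\Delta$. By Stirling's formula, a Poisson variable of mean $\lambda$ is less than $r$ with probability at least $N^{-(1-\varepsilon)^2-o(1)}$. By independence, decoding succeeds at time $n\lambda$ with probability at most $\exp(-N^\varepsilon)$. Hence
\[
E[W]\ge n\lambda-o(1)=N+n\bigl((1-\varepsilon)\Delta-l-1\bigr)-o(1).
\]

For the upper bound, use coupled generations with $s=2\lceil x\Delta\rceil$, $\omega=5$, and $w=\lceil N^{2a}\rceil$. Counting each seed five times gives $n^*$ equally likely generations, with overlap $g-N/n^*=s/2+o(1)$. Let $\lambda=h+((1-x)^++\varepsilon)\Delta$. If $a$ is small enough in terms of $x$, then \eqref{eq:H1} and the first alternative in \eqref{eq:H2} hold. Moreover, $\lambda\sim g$ and $\lambda-p-2D\ge(1+\varepsilon/2)\Delta$. By \eqref{eq:fail1} and \eqref{eq:P2}, the failure probability at time $n^*\lambda$ is at most $N^{-\varepsilon/2}$. Since $n^*h=N+O(N/w)$, the result follows.

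\subsection*{Proof of Theorem~\ref{thm:annex}}

\emph{Lower bound.} Theorem~\ref{thm:overlap} supplies the term $\Delta-l$. For the term $l$, consider time $n\lambda$ with $\lambda=g-\varepsilon\Delta$. Call a generation \emph{strong} if it has received at least $g-\varepsilon\Delta/2$ coded packets. By a Chernoff bound, this has probability at most $N^{-\varepsilon^2/4}$. Let $k=\lceil nN^{-\varepsilon^2/8}\rceil$. With probability $1-N^{-\Omega(1)}$, at most $k/2$ generations are strong.

Suppose that this holds and that decoding succeeds. At least $N/g\ge k$ generations are decoded, and we let $S$ be the first $k$ of them. Each member of $S$ that is not strong contains at least $\varepsilon\Delta/2\ge4$ packets of earlier members. Hence
\begin{equation}\label{eq:repeat}
\sum_{j\in S}|G_j|-\Bigl|\bigcup_{j\in S}G_j\Bigr|\ge2k .
\end{equation}
For a fixed $S$, reveal its base generations and then its $kl$ annex packets one by one. Each annex packet repeats a packet already revealed with conditional probability at most $kg/(N-g)\le2kg/n$. So the probability that some $S$ satisfies \eqref{eq:repeat} is at most
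\[
\binom nk\binom{kl}{2k}\Bigl(\frac{2kg}n\Bigr)^{2k}\le\Bigl(\frac{e^3g^4k}n\Bigr)^k=N^{-\Omega(1)}.
\]
Therefore $E[W]\ge n\lambda(1-N^{-\Omega(1)})=N+n(l-\varepsilon\Delta-o(1))$.

\emph{Upper bound.} Let $l=O(\Delta)$ and $\lambda=h+\max\{l,\Delta-l\}+3\varepsilon\Delta$. Call $G_j$ \emph{good} if $A_j$ has rank $g$ at time $n\lambda$. By \eqref{eq:P2}, this fails with probability at most $N^{-8\varepsilon^2}$. Put $\eta=N^{-4\varepsilon^2}$. With probability at least $1-\eta$, all but $\eta n$ generations are good.

Let $U_j$ be the set of packets of $G_j$ that lie in no other good generation. To bound $|U_j|$, condition on a set of at least $(1-\eta)n$ good generations. This set is independent of the annexes.

Each packet drawn for the annex of $G_j$ misses the good base generations with conditional probability at most $2\eta$. So more than $\varepsilon\Delta$ of them lie in $U_j$ with probability at most $(2g\eta)^{\varepsilon\Delta}\le N^{-2}$.

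Next, reveal the annex packets of the other good generations one by one. As long as fewer than $l$ base packets of $G_j$ have been hit, each draw hits a new one with probability at least $(h-l)/N$. The number hit thus dominates the minimum of $l$ and a binomial variable whose mean is at most $l$ and at least
\[
l\,(1-\eta-1/n)(1-l/h)=l-o(\Delta).
\]
By a Chernoff bound, fewer than $l-\varepsilon\Delta$ are hit with probability at most $e^{-\Omega(\Delta)}\le N^{-2}$.

Hence, with probability $1-N^{-\Omega(1)}$, every $U_j$ has at most $r=\lfloor h-l+2\varepsilon\Delta\rfloor$ elements. Without the conditioning, $U_j$ is independent of $A_j$. Since $\lambda-r\ge(1+\varepsilon)\Delta$, \eqref{eq:P2} shows that
\[
\Prob\bigl[\,|U_j|\le r\text{ and the columns of }U_j\text{ in }A_j\text{ are dependent}\,\bigr]\le N^{-(1+\varepsilon)^2+o(1)}.
\]
If these columns are independent for every $j$, the block decoder resolves the good generations and then all the others. A union bound over $j$ gives failure probability $N^{-\Omega(1)}$, and so $E[W]\le n\lambda+o(n\Delta)$.

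\end{document}
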